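\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Dimensionless weighted estimates for the Riesz vector\\ on arbitrary complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove weighted $L^p$ estimates, $1<p<2$, and a weighted weak type $(1,1)$ estimate for the Riesz vector on every complete weighted Riemannian manifold. Nothing is assumed on the curvature, the volume growth or the heat kernel, and the constants depend neither on the manifold nor on its dimension. The $L^p$ estimate holds on the class $A_p\cap RH_{2/(2-p)}$ of the heat or the Poisson flow. For the heat flow this reverse H\"older exponent cannot be lowered, and for each larger one we obtain the optimal power of the characteristic. The main tool is an $L^2$ bound for the Riesz vector on the set where the ergodic maximal function is small, obtained by stopping Brownian motion on that set.
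\end{abstract}

\section{Introduction}

This paper is about the part of the weighted theory of Riesz transforms that does not depend on geometry. In $\R^n$ the Riesz vector $R=\nabla(-\Delta)^{-1/2}$ has $L^p$ bounds independent of $n$, by a theorem of Stein \cite{Stein}. It is bounded on $L^p(w)$ for Muckenhoupt weights, and the sharp dependence on the weight was found by Petermichl \cite{Pet}. Domelevo, Petermichl and Wittwer \cite{DPW} obtained a weighted bound that is also dimensionless, by measuring the weight with the Poisson flow.

On manifolds, weighted estimates have been obtained in two ways. The first uses a lower bound on the Bakry--Emery curvature and goes back to the unweighted results of \cite{Bakry,Li,CaD}. Under non-negative curvature, Dahmani \cite{D} for $p=2$ and Dahmani, Domelevo and Petermichl \cite{DDP} for all $p$ gave dimensionless bounds with the power $\max(1,\frac1{p-1})$ of the Poisson characteristic; see also Domelevo, Petermichl and \v{S}kreb \cite{DPS}. The second uses volume doubling and Gaussian upper bounds for the heat kernel, as in Coulhon and Duong \cite{CD99}. Under these hypotheses Auscher and Martell \cite{AM} proved boundedness on $L^p(w)$ for $1<p<2$ and $w\in A_p\cap RH_{2/(2-p)}$, and a weak type estimate for $w\in A_1\cap RH_2$. Quantitative bounds are due to Bernicot, Frey and Petermichl \cite{BFP}. Here the constants depend on the geometry.

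Without weights, such hypotheses are now known to be unnecessary for $p\le2$. Ouyang, Spector and Stockdale \cite{OSS} used an obstacle problem to prove the dimensionless weak type $(1,1)$ estimate in $\R^n$ that Stein had asked for. Chen, Jiang, Li and Li \cite{CJLL} extended it to all complete manifolds, which settled a conjecture of Coulhon and Duong \cite{CD03}. See \cite{BHV} for further applications of that method, and \cite{CDLY} for $p>2$, where some hypothesis is needed.

We show that the weighted theory below $p=2$ needs no geometric hypothesis either. The range of Auscher and Martell, and the dimensionless bound of \cite{DDP} with its power $\frac1{p-1}$, have counterparts on every complete manifold. We also obtain a dimensionless weighted estimate at $p=1$, which to our knowledge is new even in $\R^n$.

From \cite{OSS,CJLL} we take the idea of subtracting from $f$ a function $(-\Delta)^{1/2}\psi$, with $\psi$ vanishing outside an exceptional set. In those papers the exceptional set is produced by the obstacle problem. For weighted estimates we need to know where it lies. We therefore prescribe it, as a level set of a maximal function, and build $\psi$ from its Dirichlet Laplacian. The remainder need not be bounded, but its $L^2$ norm is controlled by a positive operator.

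\subsection{The Riesz vector on weighted manifolds.}

Let $M$ be a complete connected Riemannian manifold without boundary, with volume measure $\nu$. Let $\varphi$ be a smooth function and $d\mu=e^{-\varphi}d\nu$. The measure $\mu$ may be finite or infinite. We write $L=-\Delta+\nabla\varphi\cdot\nabla$ for the non-negative self-adjoint operator of the form $\int|du|^2d\mu$ on $W^{1,2}(M)=W^{1,2}_0(M)$. The Riesz vector
\[
R=d\circ L^{-1/2}
\]
is the $L^2$ contraction that satisfies $RL^{1/2}u=du$ and vanishes on $\ker L$. The heat and Poisson semigroups are $H_t=e^{-tL}$ and $P_t=e^{-t\sqrt L}$.

Functions are real valued and Borel. Integrals and norms refer to $\mu$ unless stated otherwise. A weight is a function with values in $(0,\infty)$. We write $p'=p/(p-1)$, we agree that $0\cdot\infty=0$, and $C$ denotes an absolute constant.

\paragraph{The diffusion.}
Let $X_t$ be the diffusion with generator $-L$ and lifetime $\zeta$, with law $\PP_x$ when started at $x$. We set $u(X_t)=0$ for $t\ge\zeta$, so that $H_tu(x)=\E_xu(X_t)$. The heat kernel is smooth, positive and symmetric, and $H_t1\le1$. For bounded $u$ the function $H_tu(x)$ is continuous on $M\times(0,\infty)$. If $D$ is open, the semigroup of the Dirichlet operator $L_D$, with form domain $W^{1,2}_0(D)$, is that of $X$ killed on leaving $D$. For these facts see \cite{Gri} and \cite[Section 4.4]{FOT}.

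\paragraph{Maximal functions and characteristics.}
We use the ergodic maximal function and its pathwise version,
\[
\A f(x)=\sup_{t>0}\frac1t\int_0^tH_a|f|(x)\,da,
\qquad
\B f(x)=\E_x\,\sup_{t>0}\frac1t\int_0^t|f(X_a)|\,da .
\]
Clearly $\A f\le\B f$. Put $\A_rf=(\A|f|^r)^{1/r}$ and $\B_rf=(\B|f|^r)^{1/r}$. The function $\A f$ is lower semicontinuous, and $|f|\le\A f$ a.e.\ for $f\in L^2$. A decreasing probability density $\kappa$ on $(0,\infty)$ is a mixture of the densities $t^{-1}\one_{(0,t)}$, so that everywhere
\begin{equation}\label{decr}
\int_0^\infty\kappa(a)H_a|f|\,da\le\A f .
\end{equation}
The Hopf--Dunford--Schwartz inequality \cite{Kre} states that
\begin{equation}\label{hopf}
\lambda\,\mu(\A f>\lambda)\le\|f\|_1 .
\end{equation}
It holds for every symmetric sub-Markovian semigroup on a $\sigma$-finite space.

Let $S_t$ be either $H_t$ or $P_t$; the choice is fixed but arbitrary. For $u\ge0$ let $\av{u}(x,t)=S_tu(x)/S_t1(x)$. The denominator is $1$ when $M$ is stochastically complete. For a weight $w$, $p>1$ and $s\ge1$ we define
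\[
[w]_{p,s}=\sup_{x\in M,\ t>0}\av{w^s}^{1/s}\,\av{w^{-1/(p-1)}}^{p-1}.
\]
For $s=1$ and the Poisson flow this is the characteristic of \cite{DDP}. With averages over balls in place of $\av{\cdot}$, its finiteness defines the usual class $A_p\cap RH_s$.

\subsection{Main results}

In all statements, $(M,\mu)$ is an arbitrary manifold as above.

\begin{theorem}[weighted $L^p$ estimate]\label{T:Lp}
Let $1<p<2$ and $s_0=2/(2-p)$. Let $w$ be a weight and $f\in L^2\cap L^p(w)$. For $s_0<s<\infty$ we have
\begin{equation}\label{main}
\|Rf\|_{L^p(w)}\le\frac{C}{(p-1)(2-ps')}\,[w]_{p,s}^{\frac1{p-1}}\,\|f\|_{L^p(w)} .
\end{equation}
For $s=s_0$ we have, with $C_p$ depending on $p$ only,
\begin{equation}\label{critical}
\|Rf\|_{L^p(w)}\le C_p\,[w]_{p,s_0}^{\frac1{p-1}+\frac2{2-p}}\,\|f\|_{L^p(w)} .
\end{equation}
\end{theorem}

For the heat flow the theorem is optimal in two respects, as we check at the end of Section \ref{S:riesz}. The power $\frac1{p-1}$ in \eqref{main} cannot be lowered, even on $\R$. For $s<s_0$ there is a surface on which no bound in terms of $[w]_{p,s}$ holds, so the curvature assumption in \cite{DDP}, where $s=1$, cannot simply be dropped. We do not claim that the power in \eqref{critical} is optimal.

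Since $L^{1/2}f=R^*df$, duality turns \eqref{main} into a reverse inequality that is linear in the $A_{p/a}$ characteristic: for $2<a<p<\infty$ and $f\in C_c^\infty(M)$,
\[
\|L^{1/2}f\|_{L^p(w)}\le C_{p,a}\,[w]_{p/a,1}\,\|df\|_{L^p(w)} .
\]

The next two theorems impose no condition on the weight.

\begin{theorem}[weighted weak type estimate]\label{T:weak}
For every $s>2$ there is $C_s$, depending on $s$ only, such that for all $w:M\to[0,\infty)$, $f\in L^2$ and $\lambda>0$,
\[
\int_{\{|Rf|>\lambda\}}w\,d\mu\le\frac{C_s}{\lambda}\int|f|\,\B_sw\,d\mu .
\]
\end{theorem}

This fails for $s<2$. It gives a dimensionless bound from $L^1(w)$ to $L^{1,\infty}(w)$ whenever $\B_sw\le Kw$. An example is $w=h^\theta$, with $h$ positive and superharmonic and $0<\theta<1/2$. Indeed $\PP_x(\sup_th(X_t)>\lambda)\le h(x)/\lambda$, so that $K=(1-\theta s)^{-1/s}$ works for $2<s<1/\theta$. In $\R^n$, $n\ge3$, this covers the weights $|x|^{-\theta(n-2)}$, with a constant depending on $\theta$ only.

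\begin{theorem}[two weight estimate]\label{T:two}
Let $1<q<2$ and $1<r<\infty$. For all $v:M\to[0,\infty)$ and $f\in L^2$,
\[
\int\frac{|Rf|^q}{(\A_rv)^{q-1}}\,d\mu\le\frac{C\,q'\,r'}{(2-q)^2}\int\frac{|f|^q}{v^{q-1}}\,d\mu .
\]
\end{theorem}

For Calder\'on--Zygmund operators in $\R^n$ and the Hardy--Littlewood maximal function, this is the dual form of an inequality of C\'ordoba and Fefferman \cite{CF}, with the dependence on $r$ found by Lerner, Ombrosi and P\'erez \cite{LOP}. Theorem \ref{T:Lp} will be deduced from it.

All three theorems rest on the following lemma, which takes the place of the sparse domination in \cite{DDP}.

\begin{lemma}[Localized $L^2$ estimate]\label{L:local}
For $f\in L^1\cap L^2$ and $\lambda>0$,
\[
\int_{\{\A f\le\lambda\}}|Rf|^2\,d\mu\le2\lambda\|f\|_1 .
\]
\end{lemma}

By Chebyshev's inequality, for every Borel set $G$ and all $\alpha,\lambda>0$,
\begin{equation}\label{goodlambda}
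\mu(G\cap\{|Rf|>\lambda\})\le\mu(G\cap\{\A f>\alpha\})+2\alpha\lambda^{-2}\|f\|_1 .
\end{equation}
Taking $G=M$, $\alpha=\lambda$ and using \eqref{hopf}, we get
\begin{equation}\label{weak}
\lambda\,\mu(|Rf|>\lambda)\le3\|f\|_1 .
\end{equation}
This is the theorem of \cite{OSS,CJLL}, where the constant is $2$. For Theorem \ref{T:weak} we also need a localized form of \eqref{hopf}.

\begin{lemma}[Localized maximal inequality]\label{L:hopf}
Let $G$ be a Borel set, $J\ge0$ an integer and $f\in L^1$. If $\B\one_G\le2^{-J}$ on $\{f\ne0\}$, then for all $\lambda>0$
\[
\lambda\,\mu(G\cap\{\A f>\lambda\})\le C(J+1)^2\,2^{-J}\|f\|_1 .
\]
\end{lemma}

\section{The stopped diffusion}

We first prove Lemmas \ref{L:local} and \ref{L:hopf}, and then two facts about weights.

\begin{proof} (of Lemma \ref{L:local}).

We may assume that $f$ is bounded. Indeed, the truncations $f\one_{\{|f|\le n\}}$ converge to $f$ in $L^2$ and have smaller maximal functions and smaller $L^1$ norms.

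Let $D=\{\A f>\lambda\}$, which is open, and let $F=M\setminus D$. Fix $\varepsilon>0$ and put
\[
\Lambda=(L+\varepsilon)^{1/2},\qquad\Lambda_D=(L_D+\varepsilon)^{1/2},\qquad R_\varepsilon=d\circ\Lambda^{-1}.
\]
We regard $\Lambda_D^{-1}$ as a bounded self-adjoint operator on $L^2(M)$ that vanishes on $L^2(F)$. The operators $R_\varepsilon=RL^{1/2}\Lambda^{-1}$ are contractions, and they converge strongly to $R$ as $\varepsilon\to0$ by the spectral theorem. It is therefore enough to prove the estimate for $R_\varepsilon$.

\medskip\noindent\textbf{Part 1:} the decomposition.\\
Define
\[
\psi=\Lambda_D^{-1}f\in W^{1,2}_0(D),\qquad g=f-\Lambda\psi .
\]
Then $R_\varepsilon f=R_\varepsilon g+d\psi$, and $d\psi=0$ a.e.\ on $F$. The quadratic forms of $L$ and $L_D$ agree on $W^{1,2}_0(D)$, so
\[
\|f-g\|_2^2=\|\Lambda\psi\|_2^2=\|d\psi\|_2^2+\varepsilon\|\psi\|_2^2=\|\Lambda_D\psi\|_2^2\le\|f\|_2^2 .
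\]
Expanding the left side gives $\|g\|_2^2\le2\int fg$. Hence
\begin{equation}\label{energy}
\int_F|R_\varepsilon f|^2\le\|g\|_2^2\le2\int fg .
\end{equation}

\medskip\noindent\textbf{Part 2:} a formula for $g$.\\
Let $T=\inf\{t\ge0:X_t\in F\}$. For $t>0$ let
\[
\kappa_t(a)=\frac{\sqrt t}{\pi\sqrt a\,(t+a)},\qquad K_t=\int_0^\infty\kappa_t(a)e^{-\varepsilon a}H_a\,da ,
\]
and let $K_0$ be the identity. The function $\kappa_t$ is a decreasing probability density. It is the classical law of the overshoot over $t$ of the stable subordinator of index $1/2$. The substitution $a=b\sin^2\theta$ gives
\begin{equation}\label{abel}
\int_0^b\frac{\kappa_t(a)}{\sqrt{b-a}}\,da=\frac2\pi\int_0^{\pi/2}\frac{\sqrt t\,d\theta}{t+b\sin^2\theta}=\frac1{\sqrt{t+b}} .
\end{equation}

Let $k\in L^2$ be bounded and put
\[
h=\Lambda^{-1}k=\int_0^\infty e^{-\varepsilon b}H_bk\,\frac{db}{\sqrt{\pi b}} .
\]
By \eqref{abel} and the semigroup law, at every point and for every $t\ge0$,
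\[
K_th=\int_0^\infty e^{-\varepsilon b}H_bk\,\frac{db}{\sqrt{\pi(t+b)}} .
\]
The function $\Lambda_D^{-1}k$ is given by the same integral as $h$, with the process killed at time $T$. By the strong Markov property, for a.e.\ $x$,
\[
(\Lambda^{-1}-\Lambda_D^{-1})k(x)=\E_x\int_T^\infty e^{-\varepsilon b}k(X_b)\frac{db}{\sqrt{\pi b}}
=\E_x\big[e^{-\varepsilon T}K_Th(X_T);\,T<\zeta\big].
\]
Moreover $\int gh=\int fh-\int\psi k=\int f\,(\Lambda^{-1}-\Lambda_D^{-1})k$. We conclude that
\begin{equation}\label{rep}
\int gh=\int f(x)\,\E_x\big[e^{-\varepsilon T}K_Th(X_T);\,T<\zeta\big]\,d\mu(x).
\end{equation}

Formula \eqref{rep} also holds for $h=f$. To see this, apply it to $h_n=n(n+\Lambda^2)^{-1}f$. This is allowed, because $\Lambda h_n=n\Lambda^{-1}(f-h_n)$ is bounded and in $L^2$. The $h_n$ are bounded by $\|f\|_\infty$ and converge to $f$ in $L^2$, hence a.e.\ along a subsequence. For $t>0$ the operator $K_t$ has a kernel, so along that subsequence $K_th_n\to K_tf$ at every point. If $x\in D$, then $T>0$ almost surely. If $x\in F$, the expectation in \eqref{rep} is $h_n(x)$. Since $f\in L^1$, dominated convergence applies.

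\medskip\noindent\textbf{Part 3:} conclusion.\\
The set $F$ is closed and the paths are continuous, so $X_T\in F$ on $\{T<\zeta\}$. For $x\in D$, \eqref{decr} therefore gives $|K_Tf(X_T)|\le\A f(X_T)\le\lambda$. For a.e.\ $x\in F$ we have $|K_0f(x)|=|f(x)|\le\lambda$. By \eqref{rep} with $h=f$ we get $\int fg\le\lambda\|f\|_1$, and \eqref{energy} finishes the proof.
\end{proof}

\begin{proof} (of Lemma \ref{L:hopf}).

We apply \eqref{hopf} to a time change of $X$ whose clock runs slowly outside $G$. We may assume $f\ge0$. Put $\delta=2^{-J}$, $\rho=\delta+\one_G$ and $\PP_f=\int f(x)\PP_x\,d\mu(x)$.

The form $\int|du|^2d\mu$ is also a Dirichlet form on $L^2(\rho\,d\mu)$, with operator $\rho^{-1}L$. Let $\A^\rho$ be the ergodic maximal operator of its semigroup. For $z>0$ let $U_z=(L+z\rho)^{-1}$. This operator is symmetric with respect to $\mu$, and the Feynman--Kac formula reads
\[
U_zk(x)=\E_x\int_0^\infty\exp\Big(-z\int_0^a\rho(X_b)\,db\Big)k(X_a)\,da .
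\]
By \eqref{decr} for the new semigroup, with $\kappa(a)=ze^{-za}$, we have for $k\ge0$
\begin{equation}\label{resolvent}
zU_zk=z(z+\rho^{-1}L)^{-1}(k/\rho)\le\A^\rho(k/\rho)\quad\text{a.e.}
\end{equation}

Define stopping times $0=T_{J+1}\le T_J\le\dots\le T_0=\infty$ by
\[
T_j=\inf\Big\{t>0:\int_0^t\one_G(X_a)\,da>2^{-j}t\Big\},\qquad0\le j\le J .
\]
Fix $\varepsilon>0$. For $0\le j\le J$, let $f_j$ be the density of the law of $X_{T_{j+1}+\varepsilon}$ under $\PP_f$, on the event $\{T_{j+1}+\varepsilon<\zeta\}$. It exists by the strong Markov property. The hypothesis and Chebyshev's inequality give
\begin{equation}\label{mass}
\|f_j\|_1\le\PP_f(T_{j+1}<\infty)\le2^{j+1}\delta\|f\|_1 ;
\end{equation}
for $j=J$ this is trivial. Let $u_\varepsilon$ be the density of the absolutely continuous measure
\[
k\mapsto\sum_{j=0}^J\E_f\int_{T_{j+1}}^{T_{j+1}+\varepsilon}k(X_a)\,da .
\]
Then $\|u_\varepsilon\|_1\le(J+1)\varepsilon\|f\|_1$.

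Let $t>0$ and $z_j=2^j/t$. If $a<\min(T_j,t)$, then $z_j\int_0^a\rho(X_b)\,db\le2$, because $\delta\le2^{-j}$. We cover $[0,t)$ by the intervals $[T_{j+1},T_{j+1}+\varepsilon)$ and $[T_{j+1}+\varepsilon,\min(T_j,t))$, and restart the process at the times $T_{j+1}+\varepsilon$. For all $k\ge0$ this gives
\[
\E_f\int_0^tk(X_a)\,da\le\int u_\varepsilon k+e^2\sum_{j=0}^J\int f_j\,U_{z_j}k .
\]
By the symmetry of $H_a$ and $U_z$, and by \eqref{resolvent}, we have a.e., for all rational $t$,
\[
\frac1t\int_0^tH_af\,da\le\frac{u_\varepsilon}t+e^2\sum_{j=0}^J2^{-j}\A^\rho(f_j/\rho).
\]
Since $\rho\ge1$ on $G$, inequality \eqref{hopf} for $\A^\rho$ and \eqref{mass} give
\[
\mu\Big(G\cap\Big\{e^22^{-j}\A^\rho(f_j/\rho)>\frac\lambda{2(J+1)}\Big\}\Big)\le\frac{4e^2(J+1)\delta}{\lambda}\|f\|_1 .
\]
Therefore, for every $t_0>0$,
\[
\lambda\,\mu\Big(G\cap\Big\{\sup_{t>t_0}\frac1t\int_0^tH_af\,da>\lambda\Big\}\Big)
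\le\Big(4e^2(J+1)^2\delta+\frac{2(J+1)\varepsilon}{t_0}\Big)\|f\|_1 .
\]
Let $\varepsilon\to0$ and then $t_0\to0$.
\end{proof}

The next two lemmas are versions for the flow of the sharp reverse H\"older inequality \cite{HP} and of Buckley's theorem \cite{Buc}. The martingale arguments are of a standard kind, see \cite{Kaz}; the second combines Rota's dilation \cite{Rota} with Lerner's proof \cite{Ler}. We include them because we need absolute constants and allow $\zeta<\infty$.

\begin{lemma}[Reverse H\"older inequality]\label{L:RH}
Let $u$ be a weight such that $\av{u}\av{u^{-\beta}}^{1/\beta}\le Q$ everywhere, for some $\beta>0$. Then $Q\ge1$, and with $\eta=1/(8Q)$ we have $\av{u^{1+\eta}}\le2\av{u}^{1+\eta}$ everywhere.
\end{lemma}

\begin{proof}
Jensen's inequality gives $Q\ge1$ and $\av u\le Q\av{\sqrt u}^2$. Fix $(x,t)$ and normalize $\av u(x,t)=1$. For the heat flow let $B_a=t-a$. For the Poisson flow let $B_a$ be an independent Brownian motion with generator $\partial^2$, started at $t$. Let $\tau$ be the first zero of $B$, so that $S_tu(x)=\E_xu(X_\tau)$.

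In the rest of the proof, $\PP$ is the law of $(X,B)$ conditioned on $\{\tau<\zeta\}$. By the Markov property and Bayes' formula, the martingale $N_a=\E[u(X_\tau)\mid\mathcal F_a]$ equals $\av u(X_a,B_a)$ for $a<\tau$. The function $S_tu$ is a finite increasing limit of caloric, respectively harmonic, functions, so it is continuous by Harnack's principle. Thus $N$ is continuous before $\tau$. It is also continuous at $\tau$, by martingale convergence, since $\tau$ is predictable and $X_\tau$ is determined by the path before $\tau$.

Let $N^*=\sup_aN_a$ and $\lambda\ge1=N_0$. At its first passage above $\lambda$ the martingale equals $\lambda$, whence $\E[N_\infty;N^*>\lambda]=\lambda\PP(N^*>\lambda)$. We also have $N_a\le Q\,\E[\sqrt{N_\infty}\mid\mathcal F_a]^2$. Doob's $L^2$ inequality, applied from that passage time on, gives
\[
\Psi(\lambda):=\E(N^*-\lambda)_+\le4Q\,\E[N_\infty;N^*>\lambda]=4Q\lambda\,\PP(N^*>\lambda).
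\]
Since $\Psi'(\lambda)=-\PP(N^*>\lambda)$ a.e.\ and $4Q=1/(2\eta)$, it follows that $\Psi(\lambda)\le\lambda^{-2\eta}/(2\eta)$. Finally,
\begin{align*}
\E N_\infty^{1+\eta}\le\E N_\infty(N^*)^\eta&=1-\eta\int_1^\infty\lambda^\eta\Psi'(\lambda)\,d\lambda\\
&=1+\eta\Psi(1)+\eta^2\int_1^\infty\lambda^{\eta-1}\Psi(\lambda)\,d\lambda\le2 .\qedhere
\end{align*}
\end{proof}

\begin{lemma}[Weighted maximal estimate]\label{L:max}
Let $1<m<\infty$, let $\omega$ be a weight and $\sigma=\omega^{1-m'}$. Suppose that $Q=\sup\av\omega^{1/(m-1)}\av\sigma$ is finite. Then there is $r>1$ with $r'\le9m'Q$ such that for all $v$
\[
\|\A_rv\|_{L^m(\omega)}\le Cm'Q\,\|v\|_{L^m(\omega)} .
\]
\end{lemma}

\begin{proof}
\textbf{Part 1:} the same estimate for $\A$.\\
We have $\A v\le C\sup_tS_t|v|$. This is clear for the heat flow. For the Poisson flow, the subordination formula gives $t^{-2}\int_{t^2}^{2t^2}H_a|v|\,da\le CP_t|v|$, and we sum over dyadic intervals. By monotone convergence, it suffices to estimate $\max_iS_{2t_i}v$ for bounded $v\ge0$ and finitely many times $0<t_1<\dots<t_n$.

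Put $t_0=0$. Let $Y_0,\dots,Y_n$ be the Markov chain with initial measure $\mu$ and transitions $S_{t_i-t_{i-1}}$, the missing mass being sent to a cemetery. Here $\E$ denotes the integral for its $\sigma$-finite law, and we identify a function $u$ on $M$ with $u(Y_0)$. For $i\ge1$, let $\E_i$ be the conditional expectation given $Y_i,\dots,Y_n$ on $\{Y_i\in M\}$, and zero elsewhere. By the symmetry of $S_t$ we have $\E_iu=\av u(Y_i,t_i)$ on $\{Y_i\in M\}$.

For $\rho\in\{\omega,\sigma\}$ and a random variable $Z\ge0$, put $Z^{*\rho}=\max_i\E_i(\rho Z)/\E_i\rho$, with $0/0=0$. Splitting $\{Z^{*\rho}>\lambda\}$ according to the largest index at which the ratio exceeds $\lambda$, we get $\lambda\E[\rho;Z^{*\rho}>\lambda]\le\E[\rho Z;Z^{*\rho}>\lambda]$. This yields Doob's inequality $\|Z^{*\rho}\|_{L^a(\rho)}\le a'\|Z\|_{L^a(\rho)}$ for $a>1$.

Let $\Phi=(v/\sigma)^{*\sigma}$ and $v^*=\max_i\E_iv$. The ratio $\E_iv/\E_i\sigma$ is a function of $Y_i$ and is at most $\Phi$. Hence, on $\{Y_i\in M\}$,
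\[
(\E_iv)^{m-1}\le\frac{Q^{m-1}}{\E_i\omega}\Big(\frac{\E_iv}{\E_i\sigma}\Big)^{m-1}
\le Q^{m-1}\frac{\E_i(\Phi^{m-1})}{\E_i\omega}\le Q^{m-1}(\Phi^{m-1}/\omega)^{*\omega}.
\]
We raise this to the power $m'$ and use Doob's inequality twice:
\[
\E[\omega(v^*)^m]\le Q^mm^{m'}\E[\sigma\Phi^m]\le(e\,m'Q)^m\int v^m\omega .
\]
Here we used $m^{1/(m-1)}\le e$. Since $S_t1\le1$, we have $S_{2t_i}v(x)\le\E[v^*\mid Y_0=x]$. Jensen's inequality now gives $\|\A v\|_{L^m(\omega)}\le Cm'Q\|v\|_{L^m(\omega)}$.

\medskip\noindent\textbf{Part 2:} self-improvement.\\
Lemma \ref{L:RH} applies to $\sigma$ with $\beta=m-1$. Let $\eta=1/(8Q)$, $m_1=1+\frac{m-1}{1+\eta}$ and $r=m/m_1$. Then $r'=m'(1+8Q)\le9m'Q$ and $m_1'\le2m'$. Also $\omega^{1-m_1'}=\sigma^{1+\eta}$, and
\[
\av\omega^{1/(m_1-1)}\av{\sigma^{1+\eta}}\le2Q^{1+\eta}\le3Q .
\]
By Part 1 with exponent $m_1$, applied to $|v|^r$, the norm of $\A_r$ on $L^m(\omega)$ is at most $(Cm'Q)^{1/r}\le Cm'Q$.
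\end{proof}

\section{The Riesz vector}\label{S:riesz}

From here on we use only three properties of $R$: it is linear, it is bounded on $L^2$, and it satisfies Lemma \ref{L:local}.

\begin{proof} (of Theorem \ref{T:two}).

\noindent\textbf{Part 1:} a single level set.\\
Let $F=\{\A v\le1\}$ and $u=1+v$. We claim that
\begin{equation}\label{level}
\int_F|Rf|^q\le B_q\int|f|^qu^{1-q},\qquad B_q=\frac{Cq'}{(2-q)^2}.
\end{equation}
Call the integral on the right $I$ and assume that it is finite. With $\Theta(\lambda)=\int_{\{|f|>\lambda u\}}u$ we have $I=\int_0^\infty q\lambda^{q-1}\Theta(\lambda)\,d\lambda$. For $\lambda>0$ write $f=f^\lambda+\sum_{k\ge0}f_{\lambda,k}$, where
\[
f^\lambda=f\one_{\{|f|>\lambda u\}},\qquad f_{\lambda,k}=f\one_{\{2^{-k-1}\lambda u<|f|\le2^{-k}\lambda u\}} .
\]
The series converges in $L^2$, and each piece is in $L^1$ because $I<\infty$.

On $F$ we have $\A u\le2$, and therefore $\A f_{\lambda,k}\le2^{1-k}\lambda$. Also $\|f_{\lambda,k}\|_1\le2^{-k}\lambda\,\Theta(2^{-k-1}\lambda)$. By Lemma \ref{L:local},
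\[
\|Rf_{\lambda,k}\|_{L^2(F)}\le2^{1-k}\lambda\,\Theta(2^{-k-1}\lambda)^{1/2}.
\]
Using \eqref{weak} for $f^\lambda$ and Chebyshev's inequality for the series, we obtain
\[
\mu(F\cap\{|Rf|>2\lambda\})\le\frac3\lambda\|f^\lambda\|_1+4\Big(\sum_{k\ge0}2^{-k}\Theta(2^{-k-1}\lambda)^{1/2}\Big)^2 .
\]
Integrate against $q\lambda^{q-1}d\lambda$. Fubini's theorem in the first term and Minkowski's inequality in the second give
\[
2^{-q}\int_F|Rf|^q\le3q'I+4\Big(\sum_{k\ge0}2^{-k}2^{(k+1)q/2}\Big)^2I .
\]
The last sum is at most $C/(2-q)$, which proves \eqref{level}.

\medskip\noindent\textbf{Part 2:} integration over the levels.\\
For $\delta>0$ apply \eqref{level} with $(v/\delta)^r$ in place of $v$:
\[
\int_{\{\A_rv\le\delta\}}|Rf|^q\le B_q\int|f|^q\min(1,\delta/v)^{r(q-1)} .
\]
Integrate against $(q-1)\delta^{-q}d\delta$. The left side becomes $\int|Rf|^q(\A_rv)^{1-q}$. On the right side we use
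\[
\int_0^\infty(q-1)\delta^{-q}\min(1,\delta/v)^{r(q-1)}\,d\delta=\Big(\frac1{r-1}+1\Big)v^{1-q}=r'v^{1-q}.\qedhere
\]
\end{proof}

\begin{proof} (of Theorem \ref{T:Lp}).

This is an extrapolation argument of the usual kind, compare \cite{Duo}. Let $s>s_0$, assume that $[w]_{p,s}<\infty$, and normalize $\|f\|_{L^p(w)}=1$. Put
\[
q=ps'\in(p,2),\qquad m=1+s(p-1)=\frac{p(q-1)}{q-p},\qquad\omega=w^s .
\]
Then $m'=p'/q'$ and $\omega^{1-m'}=w^{-1/(p-1)}$. The constant $Q$ of Lemma \ref{L:max} is thus $Q=[w]_{p,s}^{1/(p-1)}$. Let $r$ be given by that lemma. Define $v$ by $v^{q-1}=|f|^{q-p}/w$, so that
\[
|f|^qv^{1-q}=v^m\omega=|f|^pw .
\]
The function $V=\A_rv$ is positive everywhere, and $\|V\|_{L^m(\omega)}\le Cm'Q$. By H\"older's inequality with exponents $s'=q/p$ and $s$, and by Theorem \ref{T:two},
\begin{align*}
\|Rf\|_{L^p(w)}&\le\Big(\int|Rf|^qV^{1-q}\Big)^{1/q}\|V\|_{L^m(\omega)}^{1/q'}\\
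&\le(9B_qm'Q)^{1/q}(Cm'Q)^{1/q'}\le\frac{Cp'Q}{(2-q)^{2/q}} .
\end{align*}
Since $(2-q)^{-(2-q)/q}\le e^{1/e}$, this is \eqref{main}.

Now let $K=[w]_{p,s_0}<\infty$. Lemma \ref{L:RH} applies to $w^{s_0}$, with $1/\beta=s_0(p-1)$ and constant $K^{s_0}$. With $\eta=1/(8K^{s_0})$ and $s=(1+\eta)s_0$, it gives $[w]_{p,s}\le2K$. For $q=ps'$ we have $\frac pq-\frac p2=\frac1{s_0}-\frac1s$, that is,
\[
2-q=\frac{2q}p\cdot\frac\eta{(1+\eta)s_0}\ge\frac\eta{s_0}.
\]
Inserting this in \eqref{main} gives \eqref{critical}.
\end{proof}

\begin{proof} (of Theorem \ref{T:weak}).

Let $W=\B_sw$. We may assume that $w$ is not a.e.\ zero, so that $W>0$ everywhere. We may also assume that $\int|f|W<\infty$, so that $f=0$ a.e.\ on $\{W=\infty\}$. For integers $j,k$ put
\[
G_k=\{2^k<w\le2^{k+1}\},\qquad f_j=f\one_{\{2^{j-1}<W\le2^j\}} .
\]
Then $f=\sum_jf_j$ in $L^2$, and $\sum_j2^j\|f_j\|_1\le2\int|f|W$.

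Let $j=k-i$ with $i\ge1$. Where $f_j\ne0$ we have $\B\one_{G_k}\le2^{-ks}W^s\le2^{-is}$. By \eqref{goodlambda} and Lemma \ref{L:hopf} with $J=\lfloor is\rfloor$, for all $\alpha,\beta>0$,
\[
\mu(G_k\cap\{|Rf_j|>\beta\})\le\Big(\frac{C_si^22^{-is}}\alpha+\frac{2\alpha}{\beta^2}\Big)\|f_j\|_1 .
\]
Choose $\beta=\lambda/(4i^2)$ and $\alpha=\beta\,i\,2^{-is/2}$. The right side is then at most $C_si^32^{-is/2}\lambda^{-1}\|f_j\|_1$. To the remaining part $\sum_{j\ge k}f_j$ we apply \eqref{weak} at level $\lambda/2$. Since $\sum_i1/(4i^2)<1/2$, we obtain
\[
\lambda\,\mu(G_k\cap\{|Rf|>\lambda\})\le6\sum_{j\ge k}\|f_j\|_1+C_s\sum_{i\ge1}i^32^{-is/2}\|f_{k-i}\|_1 .
\]
Multiply by $2^{k+1}$ and sum over $k$:
\[
\lambda\int_{\{|Rf|>\lambda\}}w\le\Big(24+2C_s\sum_{i\ge1}i^32^{i(1-s/2)}\Big)\sum_j2^j\|f_j\|_1 .
\]
The series in $i$ converges because $s>2$.
\end{proof}

\paragraph{Optimality of the power.}
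From now on $S_t=H_t$. On $M=\R$ the Riesz vector is the Hilbert transform, up to sign. For $0<\delta<1$ take the usual example $w=|x|^{(p-1)(1-\delta)}$, $f=x^{\delta-1}\one_{(0,1)}$. With constants depending on $p$ and $s$,
\[
\av{w^s}^{1/s}\lesssim(|x|+\sqrt t)^{(p-1)(1-\delta)},\qquad\av{w^{-1/(p-1)}}\lesssim\delta^{-1}(|x|+\sqrt t)^{\delta-1}.
\]
So $[w]_{p,s}\lesssim\delta^{1-p}$. On the other hand $|Rf(-x)|\ge f(x)/(2\pi\delta)$ for $0<x<1$. Approximating $f$ by $f\one_{(\varepsilon,1)}\in L^2$, we see that the norm of $R$ on $L^p(w)$ is at least $1/(2\pi\delta)$. The power $\frac1{p-1}$ in \eqref{main} is therefore optimal for each $s$.

\paragraph{Optimality of the ranges.}
Suppose that $M$ is doubling and has Gaussian upper bounds. Then $H_t1=1$, and $\av u(x,t)$ is at most a constant times the sum over $j\ge0$ of $e^{-c4^j}$ times the average of $u$ over $B(x,2^j\sqrt t)$. In a product of two such averages, we can enlarge the smaller ball to the larger one at a cost exponential in the difference of the indices. It follows that $[w]_{p,s}$ is bounded by a multiple of the same characteristic taken over balls. In particular, Theorem \ref{T:Lp} contains the $L^p$ result of \cite{AM} quoted in the introduction.

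Now let $M$ be the connected sum of two Euclidean planes. It is doubling and has Gaussian upper bounds, and $R$ is unbounded on $L^a$ for every $a>2$ \cite[Section 5]{CD99}. The choice $w=v=1$ shows that Theorems \ref{T:Lp} and \ref{T:two} do not extend to exponents above $2$.

Let $1\le s<s_0$, and suppose that on this surface the norm of $R$ on $L^p(w)$ stays bounded when $[w]_{p,s}$ does. Choose $a>2$ and $b$ with $s<b<\theta:=(a/p)'$. Given $h\ge0$ with $\|h\|_\theta=1$, let $w=(\mathcal M(h^b))^{1/b}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Then $w\ge h$ and $\|w\|_\theta\lesssim1$. By the Coifman--Rochberg lemma, $w^s$ is an $A_1$ weight over balls, uniformly in $h$. Hence $[w]_{p,s}\lesssim1$, and
\[
\int|Rf|^ph\le\int|Rf|^pw\lesssim\int|f|^pw\lesssim\|f\|_a^p .
\]
This makes $R$ bounded on $L^a$, a contradiction.

Finally, suppose that Theorem \ref{T:weak} held on this surface for some $1\le s<2$, and choose $a>2$ with $a'>s$. The operator $\B$ is bounded on $L^{a'/s}$, by the maximal ergodic theorem for the shift on path space and Jensen's inequality. For $f\in L^2\cap L^a$ take $w=\one_E$ with $E=\{|Rf|>\lambda\}$. Then $\lambda\mu(E)\lesssim\|f\|_a\,\mu(E)^{1/a'}$, so $R$ is of weak type $(a,a)$. Interpolation with $L^2$ gives the same contradiction.

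\end{document}
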